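\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\tw}[1]{\langle #1\rangle}
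\newcommand{\Fin}{\cF^{\mathrm{inst}}}
\newcommand{\Zin}{Z^{\mathrm{inst}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\title[Wall-crossing formulae in every rank]{Wall-crossing formulae in every rank for ruled surfaces with $q>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Donaldson invariants of every rank, and hence all their wall-crossing terms, for every polarisation of every birationally ruled surface with $q>0$. The answer is a finite sum of iterated residues built from Nekrasov's partition function. All tautological insertions are allowed, including the odd ones. This extends the formulae of Mu\~noz, which require rank two, $-K$ effective and a wall with $l_\zeta\leq 1$.
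\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Donaldson invariants of a smooth complex projective surface $S$ are intersection numbers on moduli spaces of semistable sheaves, so their definition involves a polarisation $H$. When $p_g=0$ they do vary with $H$. We begin with the terminology used to describe this variation (see~\cite{HL}~\cite{Mochizuki}).

A {\bf type} $v$ consists of a rank $r\geq 1$ and Chern classes $c\in H^2(S;\ZZ)$ and $c_2\in\ZZ$. Types are added in the same way as sheaves. Put
$$
\mu_H(v)=\frac{c\cdot H}{r},\qquad \Delta(v)=c_2-\frac{r-1}{2r}\,c^2 .
$$
The set of $\mu_H$-semistable sheaves of type $v$ changes only when $H$ meets a locally finite family of hyperplanes, the {\bf walls}. The invariant $D^H_v$ is constant on the {\bf chambers} that they cut out of the ample cone, and one wants to know the {\bf wall-crossing term} $D_v^{H_+}-D_v^{H_-}$. For $r=2$ the walls are the hyperplanes $\zeta^\perp$ with $\zeta\equiv c \pmod 2$, $\zeta^2<0$ and $l_\zeta=\Delta+\zeta^2/4\geq0$.

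In rank two and for irregularity $q=0$, the wall-crossing terms were reduced to integrals over Hilbert schemes in~\cite{FQ}~\cite{EG}. G\"ottsche~\cite{Gottsche} expressed them by modular forms, assuming the Kotschick--Morgan conjecture, and G\"ottsche, Nakajima and Yoshioka~\cite{GNY} proved his formula for simply connected surfaces by means of Nekrasov's partition function. For $q>0$ and $-K$ effective, Mu\~noz~\cite{Munoz} computed the terms with $l_\zeta=0$ and $l_\zeta=1$. Mari\~no and Moore~\cite{MM1} then gave a physical derivation for all $l_\zeta$, which was applied to product ruled surfaces in~\cite{LM}.

In higher rank the problem is recursive, as pointed out in~\cite{GNY}. Mochizuki~\cite{Mochizuki} and Joyce~\cite{Joyce} write a wall-crossing term as an integral over products of moduli spaces of lower rank, and give an inductive procedure for dealing with these. Physical descriptions are in~\cite{MM2}~\cite{LNS}, and residue formulae for toric surfaces are studied in~\cite{toric}.

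Here we solve the recursion for all {\bf ruled} surfaces with $q>0$, minimal or not. These include all the surfaces with $q>0$ treated in~\cite{Munoz}, and all surfaces with $p_g=0$ and $q\geq2$. Our main result, theorem~\ref{thm:main}, holds for every $r$, $c$ and $H$, and has the form
$$
\sum_\Delta D^H_{r,c,\Delta}\,\Lambda^\Delta=\sum_{(\la,B)}\wt_H(\la,B)\,\Res_B\frac{Z_\la}{\prod_i\big(e^{\partial_iW_\la}-1\big)} .
$$
Here $\la$ runs over decompositions $c=\la_1+\cdots+\la_r$, $B$ groups the summands into blocks, and $\wt_H$ is an explicit rational number. The series $Z_\la$ and $W_\la$ are read off from the terms of order at most two in $\ep_1,\ep_2$ of Nekrasov's free energy. Each power of $\Lambda$ receives finitely many contributions.

We start from a polarisation close to the fibre class $F$ and cross walls, as is done for Betti numbers in~\cite{Mozgovoy}. The difficulty lies in the starting values. They need not vanish when the rank divides the fibre degree, and for $q>0$ there is no second ruling from which to reach them. For $r\geq3$ they enter the wall-crossing terms themselves. We show that they are regularised sums over sheaves of rank one. For curves such a formula is due to Bu~\cite{Bu}, and we take from his work both its shape and the use of Joyce's theory of pairs. The integrals over Hilbert schemes are evaluated following~\cite{EGL}~\cite{GNY}. The roles of $W_\la$ and of its Hessian are those that physics predicts~\cite{LNS}~\cite{NS}.

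\begin{rem}
\label{rem:scope}
Sections~\ref{sec:2} and~\ref{sec:3} apply to every surface with $p_g=0$ and $q>0$, and give all the wall-crossing terms in rank two. We do not obtain the wall-crossing terms of rank $r\geq3$ for the non-ruled surfaces, all of which have $q=1$. Throughout, Donaldson invariants are the algebraic ones, defined by virtual classes.
\end{rem}

Section~\ref{sec:2} states the results of Joyce that we need and derives from them a relation for pairs. In section~\ref{sec:3} we evaluate the contribution of a sum of rank one sheaves and recover the formulae of~\cite{Munoz}. Section~\ref{sec:4} deals with polarisations close to $F$, and section~\ref{sec:5} with arbitrary ones. The appendix recalls which surfaces have $p_g=0$ and $q>0$.

\section{Wall-crossing formulae}
\label{sec:2}

Let $S$ have $p_g=0$ and $q>0$. Let $f:S\to C$ be its Albanese fibration and $F$ the class of a fibre. Then $C$ has genus $q$, $H^1(S)=f^*H^1(C)$, and $J=\Pic^0(S)$ is the Jacobian of $C$. Cohomology is taken with rational coefficients, and coefficient rings are supercommutative $\QQ$-algebras. Semistable means torsion free and slope semistable.

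\begin{notation}
Let $\cE$ be a family of sheaves of type $v$ on $S$.
\begin{itemize}
\item For $\gamma\in H^i(S)$ the class $\ch_k(\gamma)=\int_S\gamma\ch_k(\cE)$ has degree $2k-4+i$. In degree zero it is a number determined by $v$. Those of positive degree are the {\bf descendants}. We treat them as free variables, linear in $\gamma$. An {\bf insertion} $\Phi=\Phi(\cE)$ is a power series in them.
\item $\cE\tw a$ is the formal twist of $\cE$ with Chern character $e^a\ch\cE$. We put $b(\cE)=\ch_1(\pt)/r$ and $\widehat\Phi(\cE)=\Phi(\cE\tw{-b(\cE)})$. Twisting $\cE$ by a line bundle from the base does not change $\widehat\Phi$.
\item $\RHom$ is taken along $S$, and its Chern character is expressed in descendants by Grothendieck--Riemann--Roch. We put $\cT=-\RHom(\cE,\cE)$.
\item For a $K$-theory class $V$ and a variable $a$,
$$
e(V\tw a)=\sum_{i\geq0}c_i(V)a^{\rk V-i}=a^{\rk V}\exp\sum_{k\geq1}\ch_k(V)\,\partial_a^k\log a .
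$$
We put $\Eu(\cE,\cE')=e(\RHom(\cE,\cE'))\,e(\RHom(\cE',\cE))$.
\item $G(x)\in1+x\QQ[[x]]$ is a fixed series, and $G(V)$ is the corresponding multiplicative characteristic class.
\item $\Res_{x_1}\cdots\Res_{x_k}$ is the coefficient of $(x_1\cdots x_k)^{-1}$ in the Laurent expansion for $|x_k|\ll\cdots\ll|x_1|\ll1$. It is unchanged if we add to a variable a linear combination of smaller ones.
\end{itemize}
\end{notation}

Joyce~\cite[chapter 4]{Joyce} makes the homology of the stack of sheaves modulo scalar automorphisms into a Lie algebra. For a class $z$ of type $v$ we write $\langle z,\Phi\rangle$ for the value of $\widehat\Phi$ on $z$. Put $[z_1,\ldots,z_k]=[z_1,[z_2,\ldots,[z_{k-1},z_k]\cdots]]$. Iterating the definition of the bracket gives, with $b_k=0$,
\begin{multline}
\label{eq:bracket}
\langle[z_1,\ldots,z_k],\Phi\rangle=\Res_{b_1}\cdots\Res_{b_{k-1}}\\
\Big\langle z_1\otimes\cdots\otimes z_k,\ \widehat\Phi\big({\textstyle\sum_j}\cE_j\tw{b_j}\big)\prod_{i<j}\Eu(\cE_i\tw{b_i},\cE_j\tw{b_j})\Big\rangle .
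\end{multline}
For a line bundle $L$, this Lie algebra acts on the homology of the stack of pairs $L\to E$, by the bracket of~\cite[chapter 8]{Joyce}. That stack carries a universal sheaf, so any insertion $\Psi$ can be evaluated on it directly. If $p_0$ is the class of the pair $L\to0$, then
\begin{multline}
\label{eq:action}
\langle z_1\cdots z_k\,p_0,\Psi\rangle=\Res_{b_1}\cdots\Res_{b_k}\\
\Big\langle z_1\otimes\cdots\otimes z_k,\ \Psi\big({\textstyle\sum_j}\cE_j\tw{b_j}\big)\frac{\prod_{i<j}\Eu(\cE_i\tw{b_i},\cE_j\tw{b_j})}{\prod_je(\RHom(L,\cE_j\tw{b_j}))}\Big\rangle .
\end{multline}

Let $\mu$ and $\mu'$ be two slope functions, and take a non-commuting symbol $x_w$ for each type $w$. There are unique series
$$
x'_v=\sum_{w_1+\cdots+w_k=v}U(w_1,\ldots,w_k;\mu,\mu')\,x_{w_1}\cdots x_{w_k}
$$
such that
\begin{equation}
\label{eq:U}
\prod_\nu\exp\Big(\sum_{\mu'(v)=\nu}x'_v\Big)=\prod_\nu\exp\Big(\sum_{\mu(w)=\nu}x_w\Big),
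\end{equation}
where $\nu$ decreases from left to right. The rational number $U$ depends only on how $\mu$ and $\mu'$ order the sums of consecutive $w_j$. A closed expression for it is given in~\cite[section 4]{Joyce4}, and $x'_v$ is a Lie series~\cite[theorem 5.4]{Joyce4}. By the Dynkin--Specht--Wever theorem, we may therefore replace each word of length $k$ in $x'_v$ by $1/k$ times its bracket.

The following theorem is contained in~\cite[chapters 5, 7 and 8]{Joyce}, which builds on~\cite{Mochizuki}. See in particular (5.30), (5.33), (5.34) and section 8.6 of~\cite{Joyce}. Part (c) is also discussed in~\cite[section 5]{BLM}.

\begin{thm}[Joyce]
\label{thm:joyce}
For each type $v$ and polarisation $H$ there is a class $z_v(H)$. It is zero if there are no semistable sheaves of type $v$, and it is the virtual class of the moduli space if all of them are stable. These classes have the following properties.

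{\rm (a)} Let $L'$ be a sufficiently negative power of an ample line bundle. Consider the pairs $L'\to E$ with $E$ semistable of type $v$, whose image is non-zero and lies in no subsheaf of the same slope and smaller rank. Cap their virtual class with $c_{\chi(L',v)-1}(\Hom(L',\cE))$ and forget the map. The result is
$$
\Upsilon_v=\sum_{\substack{w_1+\cdots+w_k=v\\ \mu_H(w_j)=\mu_H(v)}}\frac{\chi(L',w_k)}{k!}\,[z_{w_1}(H),\ldots,z_{w_k}(H)] .
$$

{\rm (b)} For any two polarisations,
$$
z_v(H')=\sum_{w_1+\cdots+w_k=v}\frac1k\,U(w_1,\ldots,w_k;\mu_H,\mu_{H'})\,[z_{w_1}(H),\ldots,z_{w_k}(H)] .
$$

{\rm (c)} Let $L$ be any line bundle. For $\sigma>0$ give a pair $L\to E$ the slope $\mu_H(E)+\sigma/\rk E$. For generic $\sigma$ let $p_v(\sigma)$ be the virtual class of the space of stable pairs of type $v$, whose virtual tangent bundle is $\cT+\RHom(L,\cE)$. The classes just below and just above any $\sigma>0$ are related by
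$$
p_v(\sigma^-)=\sum_{k\geq0}\ \sum_{w_1+\cdots+w_k+v'=v}\frac{(-1)^k}{k!}\,z_{w_1}(H)\cdots z_{w_k}(H)\,p_{v'}(\sigma^+),
$$
where all $w_j$ have slope $\mu_H(v)+\sigma/r$.

Each of these sums has finitely many non-zero terms.
\end{thm}

We can now define the invariants. Let $\phi(x)=\sum_{k\geq2}\tau_kx^k/k!$ be a polynomial with $\tau_k=\sum_\gamma\tau_{k,\gamma}\gamma$. Here $\gamma$ runs over a homogeneous basis of $H^*(S)$, and $\tau_{k,\gamma}$ is an indeterminate of the same parity as $\gamma$. We leave out the component of $\tau_2$ in $H^0(S)$, which would only record $\Delta$. Let $[\det]$ be the pull-back of the class of a point of $\Pic^c(S)$ under the determinant. It is a product of $2q$ descendants $\ch_1(\gamma)$ with $\gamma\in H^3(S)$. The {\bf Donaldson invariant} is
\begin{equation}
\label{eq:D}
D^H_v=\langle z_v(H),\Phi_\phi\rangle,\qquad
\Phi_\phi=[\det]\,G(\cT)\exp\sum_k\int_S\tau_k\ch_k(\cE\tw{-c/r}) .
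\end{equation}
The exponent is a linear combination of descendants, with no constant term. If all semistable sheaves of type $v$ are stable, and $M$ is their moduli space with fixed determinant, then
$$
D^H_v=\int_{[M]^{\mathrm{vir}}}G(T_M^{\mathrm{vir}})\exp\sum_k\int_S\tau_k\ch_k\big(\cE\otimes(\det\cE)^{-1/r}\big).
$$
The choice $G=1$, $\phi=-\alpha x^2/2$ gives the usual integrand $e^{\mu(\alpha)}$. We use the complex orientation.

The letter $\ell$ will denote a type of rank one. Its stable pairs are the non-zero maps from $L$ to torsion free sheaves, whatever $\sigma$ is, and we write $p_\ell$ for their class.

\begin{prop}
\label{prop:pairs}
Suppose that $K\cdot H<0$ and $\mu=\mu_H(v)\geq L\cdot H$. Put $z_{[\nu]}=\sum_{\mu_H(w)=\nu}z_w(H)$ and $A=\prod_{\nu\geq\mu}\exp(-z_{[\nu]})$, where $\nu$ increases from left to right. Let $A_w$ be the part of $A$ of type $w$. Then
\begin{equation}
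\label{eq:pairs}
A_v\,p_0+\sum_\ell A_{v-\ell}\,p_\ell=0 .
\end{equation}
Moreover $p_\ell=z_\ell\,p_0$ if $\Ext^2(L,E)=0$ for all torsion free $E$ of type $\ell$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}
\label{eq:JS}
p_0+\sum_{\mu_H(v)=\mu}p_v(0^+)=\exp(z_{[\mu]})\,p_0 .
\end{equation}
This is the Joyce--Song formula. As $\Ext^1(L,E)$ need not vanish, we include the master space argument of Mochizuki and Joyce.

Take $L'$ as in theorem~\ref{thm:joyce}(a). The stable pairs $L\oplus L'\to E$ of type $v$, for small $\sigma$, form a projective scheme~\cite{Lin}. Here $E$ is semistable, so $\Ext^2(E,E)$ and $\Ext^2(L\oplus L',E)$ vanish by Serre duality. Hence the scheme has a perfect obstruction theory, with virtual tangent bundle $\cT+\RHom(L\oplus L',\cE)$. Let $\CC^*$ act on $L'$, with equivariant parameter $b$. The fixed points are the sums of two stable pairs $L\to E'$ and $L'\to E''$ of slope $\mu$ and types $v'+v''=v$, where one of the sheaves may be zero. On the fixed locus $\cE=\cE'+\cE''\tw b$, and the inverse Euler class of the virtual normal bundle is
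$$
\frac{\Eu(\cE',\cE''\tw b)}{e(\RHom(L,\cE''\tw b))\;e(\Hom(L'\tw b,\cE'))}.
$$
Let $V=\Hom(L'\tw b,\cE)$, a vector bundle of rank $\chi(L',v)>0$. The equivariant integral of $\Psi\cdot c_{\rk V-1}(V)$ has no term in $b^{-1}$. We compute this term by virtual localisation~\cite{GP}.

If $v''\neq0$, the bundle $V''=\Hom(L',\cE'')$ has a nowhere vanishing section. So $c_{\rk V-1}(V)=e(\Hom(L'\tw b,\cE'))\,c_{\rk V''-1}(V'')$, and the contribution is $\langle\Upsilon_{v''}\,p_{v'}(0^+),\Psi\rangle$. If $v''=0$, the contribution is $-\chi(L',v)\langle p_v(0^+),\Psi\rangle$. Therefore
$$
\chi(L',v)\,p_v(0^+)=\sum_{v''\neq0}\Upsilon_{v''}\,p_{v-v''}(0^+),
$$
where $p_0(0^+)=p_0$. Theorem~\ref{thm:joyce}(a) says that the derivation which multiplies type $w$ by $\chi(L',w)$ sends $\exp z_{[\mu]}$ to $(\sum\Upsilon_w)\exp z_{[\mu]}$. So both sides of~\eqref{eq:JS} satisfy the same recursion, and they are equal.

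For $r\geq2$ and $\sigma\gg0$ every pair is destabilised by the image of $L$, so $p_v(\sigma)=0$. All the terms in theorem~\ref{thm:joyce}(c) have the same slope $\nu=\mu_H(v)+\sigma/r$. Raising $\nu$ from $\mu$ to infinity, and using induction on the rank, we find that $p_v(0^+)$ is the part of type $v$ of $\prod_{\nu>\mu}\exp(-z_{[\nu]})\sum_\ell p_\ell$. Substituting this in~\eqref{eq:JS} and multiplying by $\exp(-z_{[\mu]})$ gives~\eqref{eq:pairs}.

For the last claim, represent $\RHom(L,\cE)$ by a complex $V^0\to V^1$ of vector bundles on the smooth moduli space of sheaves of type $\ell$. The pairs are the zeros of a section of $V^1(1)$ on the bundle of lines in $V^0$. Pushing $e(V^1(1))\,\Psi$ forward to the base gives~\eqref{eq:action} with $k=1$.
\end{proof}

\section{The case of rank one factors}
\label{sec:3}

Write a rank one type with $c=\la$ and $c_2=n\geq0$ as $\ell=(\la,n)$. Then $z_\ell$ is the fundamental class of $\Pic^\la(S)\times S^{[n]}$. For a sequence $\vec\ell=(\ell_1,\ldots,\ell_r)$ let $X_{\vec\ell}$ be the product of these spaces. Put $\EE_i=(\cL_i\otimes\cI_i)\tw{a_i}$, where $\cL_i$ is the Poincar\'e bundle, normalised at a point of $S$, and $\cI_i$ is the ideal of the universal subscheme $\cZ_i$. Put $\EE=\sum\EE_i$, $a_{ij}=a_i-a_j$, $u_i=a_i-a_{i+1}$, and
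$$
I_{\vec\ell}\,(\Phi)=\widehat\Phi(\EE)\prod_{i<j}\Eu(\EE_i,\EE_j).
$$
By~\eqref{eq:bracket}, $\langle[z_{\ell_1},\ldots,z_{\ell_r}],\Phi\rangle=\Res_{u_1}\cdots\Res_{u_{r-1}}\int_{X_{\vec\ell}}I_{\vec\ell}\,(\Phi)$. In this section we evaluate the integral.

We recall Nekrasov's function~\cite{Nekrasov}~\cite{NY}. Let $\Pi=(1-e^{-\ep_1})(1-e^{-\ep_2})$. For an $r$-tuple $Y$ of Young diagrams $Y_i\subset\ZZ_{\geq0}^2$ define the characters
$$
E_Y=\sum_ie^{a_i}\Big(1-\Pi\sum_{(j,k)\in Y_i}e^{-j\ep_1-k\ep_2}\Big),\qquad
\cT_Y=\frac{E_\emptyset^\vee E_\emptyset-E_Y^\vee E_Y}{\Pi}.
$$
The second is a sum of $2r|Y|$ non-trivial characters, and $e(\cT_Y)$ is the product of their weights. Regarding the $\tau_k$ for the moment as commuting variables, set
$$
\Zin=\sum_Y\Lambda^{|Y|}\,\frac{G(\cT_Y)}{e(\cT_Y)}\exp\sum_k\tau_k\frac{\ch_k(E_Y-E_\emptyset)}{\ep_1\ep_2},\qquad
\Fin=\ep_1\ep_2\log\Zin .
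$$
We expand these for $\ep_1,\ep_2$ small compared with the $a_{ij}$.

\begin{lem}
\label{lem:EGL}
$\Fin$ is a power series in $\mathsf c_1=\ep_1+\ep_2$ and $\mathsf c_2=\ep_1\ep_2$. Let $X$ be a smooth projective surface and $R$ a graded coefficient ring. Let $\beta_i\in R\otimes H^*(X)$ have degree two, and let $\tau_k\in R\otimes H^*(X)$ be even. On $\prod X^{[n_i]}$ put $\EE_i=\cI_i\tw{a_i+\beta_i}$ and
$$
I_{\vec n}=G(-\RHom(\EE,\EE))\exp\Big(\sum_k\int_X\tau_k\ch_k\EE\Big)\prod_{i<j}\Eu(\EE_i,\EE_j).
$$
Then, as formal series in the $\tau_k$,
\begin{equation}
\label{eq:EGL}
\sum_{\vec n}\Lambda^{\sum n_i}\int_{\prod X^{[n_i]}}I_{\vec n}/I_{\vec 0}=\exp\int_X\Fin\big(c_1(X),c_2(X);a+\beta;\tau\big).
\end{equation}
\end{lem}

\begin{proof}
Let $M$ stand for a monomial in $c_1(X)$, $c_2(X)$, the $\beta_i$ and the $\tau_k$. By Grothendieck--Riemann--Roch, $I_{\vec n}/I_{\vec0}$ is a universal power series in the classes
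$$
\int_XM\ch_k(\cO_{\cZ_i}),\qquad\int_XM\ch_k(\cO_{\cZ_i})\ch_l(\cO_{\cZ_j}),\qquad k,l\geq2,
$$
with coefficients in $\QQ[[a]][a_{ij}^{-1}]$. Give $\beta_i$ and $\tau_k$ weight one, $c_k$ and $\ch_k$ weight $k$, and $\int_X$ weight $-2$. The only displayed classes of weight zero are the numbers $n_i$, so the part of each weight is a polynomial. Its integral is a combination of integrals over spaces $\prod X^{[n_i]}\times X^m$. The integrands are monomials in classes $M$ from the factors $X$, classes $\ch_k(\cO_{\cZ_i})$, and diagonals.

Now apply the recursion of~\cite[sections 1--3]{EGL}. The nested Hilbert scheme $X^{[n,n+1]}$ has a proper map of degree $n+1$ to $X^{[n+1]}$, and a proper map $\pi$ to $X^{[n]}\times X$. It carries a line bundle $\cL$ such that
$$
\cO_{\cZ_{n+1}}=\cO_{\cZ_n}+\cL\otimes\cO_{\mathrm{diag}},\qquad\pi_*c_1(\cL)^k=(-1)^kc_k(\cO_{\cZ_n}),
$$
where the subscripts now indicate the length. These formulae turn an integral of the above kind into a universal combination of such integrals, with one $n_i$ lowered and $m$ raised by one. We end with integrals over powers of $X$. Since the self-intersection of the diagonal is $c_2(X)$, each of these is a product of integrals $\int_XM$. All the $M$ are even, so no signs appear, even if $X$ has odd cohomology. Thus, in each weight and each degree in $\Lambda$, the logarithm of the left side of~\eqref{eq:EGL} is a universal polynomial in the $\int_XM$.

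The recursion uses only proper push-forwards. So it holds equivariantly when $X$ is a disjoint union of planes $\CC^2$, with integrals defined by localisation and with independent values of $\ep_1,\ep_2,\beta,\tau$ on each plane. One plane contributes $M/\mathsf c_2$ to $\int_XM$, and the factor $\Zin(\ep_1,\ep_2;a+\beta;\tau)$ to the left side of~\eqref{eq:EGL}. Our polynomials are therefore additive on the semigroup generated by the vectors $(M/\mathsf c_2)_M$. Distinct monomials are linearly independent functions, so this semigroup is Zariski dense for any finite set of monomials. Hence the polynomials are linear.

The logarithm is thus $\int_X$ of a universal power series. Taking $X=\CC^2$ identifies this series with $\Fin(\mathsf c_1,\mathsf c_2;a+\beta;\tau)$.
\end{proof}

Choose $\gamma(x)$ with $\gamma''(x)=\log(x/G(x))$, and define the {\bf free energy}
$$
\cF=\sum_i\phi(a_i)+\sum_{i\neq j}\Big(\gamma(a_{ij})+\frac{\mathsf c_1}2\gamma'(a_{ij})+\frac{\mathsf c_1^2+\mathsf c_2}{12}\gamma''(a_{ij})\Big)+\Fin .
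$$
Let $\la=(\la_1,\ldots,\la_r)\in H^2(S;\ZZ)^r$ have sum $c$, and put $\bar\la_i=\la_i-c/r$. In $\cF$ replace $\mathsf c_k$ by $c_k(S)$ and $a_i$ by $a_i+\bar\la_i$, and let the $\tau_k$ be the classes in~\eqref{eq:D}. Taylor expansion gives a function $\cF_\la$ with values in $H^*(S)$. Put $\partial_i=\partial/\partial a_i-\partial/\partial a_{i+1}$ and
$$
W_\la=\int_SF\cdot\cF_\la,\qquad N=(\partial_i\partial_jW_\la)_{1\leq i,j<r} .
$$
Let $\rho_i$ be the component of $f_*\partial_i\cF_\la$ in $H^1(C)$. It vanishes if there are no odd insertions. Finally set
\begin{equation}
\label{eq:Z}
Z_\la=\Lambda^{-\frac12\sum\bar\la_i^2}\,\det(-N)^q\,\exp\Big(\int_S\cF_\la-\frac12\sum_{i,j}(N^{-1})_{ij}\int_C\rho_i\rho_j\Big).
\end{equation}
We restrict all these functions to $\sum a_i=0$, so that they depend on $u_1,\ldots,u_{r-1}$. The symbols $\log a_{ij}$ occur in $\int_S\cF_\la$ and $\partial_iW_\la$ with integer coefficients, so the exponentials are unambiguous. The next proof shows that $Z_\la$ is polynomial in $N$.

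\begin{thm}
\label{thm:abelian}
For $\ell_i=(\la_i,n_i)$ we have
$$
\sum_{n_1,\ldots,n_r\geq0}\Lambda^{\Delta(\ell_1+\cdots+\ell_r)}\int_{X_{\vec\ell}}I_{\vec\ell}\,(\Phi_\phi)=Z_\la .
$$
If $\la_i\cdot F=\la_{i+1}\cdot F$, then replacing $(\la_i,\la_{i+1})$ by $(\la_i+F,\la_{i+1}-F)$ leaves $W_\la$ unchanged and multiplies $Z_\la$ by $e^{\partial_iW_\la}$.
\end{thm}

\begin{proof}
We have $\Delta=\sum n_i-\frac12\sum\bar\la_i^2$. The factor $[\det]$ cuts $\prod\Pic^{\la_i}(S)$ down to a copy of $J^{r-1}$. On it $c_1(\cL_i)=\la_i+\psi_i-\psi_{i-1}$, where $\psi_0=\psi_r=0$ and $\psi_i\in H^1(J)\otimes H^1(C)$ is the Poincar\'e class of the $i$-th factor. We apply lemma~\ref{lem:EGL} with $\beta_i=\bar\la_i+\psi_i-\psi_{i-1}$.

For $V=\RHom(\cL_j,\cL_i)$, Grothendieck--Riemann--Roch gives
$$
\log\frac{e(V\tw{a_{ij}})}{G(V\tw{a_{ij}})}=\sum_{k\geq0}\ch_k(V)\,\gamma^{(k+2)}(a_{ij})=\int_S\sum_{m=0}^2\mathrm{td}_m(S)\,\gamma^{(m)}(a_{ij}+\beta_i-\beta_j).
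$$
So $I_{\vec0}$ supplies the first two sums in $\cF$, and it remains to integrate $\exp\int_S\cF(a+\beta)$ over $J^{r-1}$. The $\psi_i$ come from $C$, so their triple products vanish, and
$$
\int_S\cF(a+\beta)=\int_S\cF_\la+\sum_i\int_C\psi_i\rho_i+\frac12\sum_{i,j}N_{ij}\int_C\psi_i\psi_j .
$$
A symplectic basis of $H^1(C;\ZZ)$ gives generators $\xi_{i,s},\xi'_{i,s}$ $(1\leq s\leq q)$ of $H^1$ of the $i$-th copy of $J$, whose orientation class is $\prod_s\xi_{i,s}\xi'_{i,s}$. The quadratic term equals $-\sum_s\sum_{i,j}N_{ij}\xi_{i,s}\xi'_{j,s}$, and its exponential has integral $\det(-N)^q$. Integration over $J^{r-1}$ is a Berezin integral in these odd variables, so it is invariant under translation. Completing the square gives~\eqref{eq:Z}.

The replacement in the last claim adds $F\,\partial_i\cF_\la$ to $\cF_\la$, because $F^2=0$. This adds $\partial_iW_\la$ to $\int_S\cF_\la$. It does not change $W_\la$, the $\rho_j$ or $\sum\bar\la_j^2$.
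\end{proof}

In rank two, theorem~\ref{thm:joyce}(b) involves only brackets of two rank one classes, and we obtain every wall-crossing term.

\begin{cor}
\label{cor:two}
Let $r=2$, and suppose that $H_\pm$ lie on no wall of type $v$. Then $D^{H_+}_v-D^{H_-}_v$ is the coefficient of $\Lambda^{\Delta(v)}$ in $-\sum\Res_{u_1}Z_\la$. The sum is over $\la_1+\la_2=c$ such that $\zeta=\la_1-\la_2$ satisfies $\zeta\cdot H_-<0<\zeta\cdot H_+$.
\end{cor}

To compare with~\cite{Munoz}, take $G=1$ and $\tau_2=-\alpha-\kappa\,\pt$ with $\alpha\in H^2(S)$, and let the other $\tau_k$ vanish. Then $\Fin=2\Lambda e^{-\tau_2}/(\mathsf c_1^2-u_1^2)+O(\Lambda^2)$. With $u=-u_1$, the contribution of $\zeta$ is the coefficient of $\Lambda^{l_\zeta}$ in
\begin{multline*}
(-1)^{\chi(\cO(\zeta))}\Res_u\ u^{\zeta^2+2-2q}\,e^{u\,\zeta\cdot\alpha/2-\kappa u^2/4}\Big(2F\cdot\alpha+\frac{8F\cdot\zeta}u\Big)^q\\
\times\Big[1-\Lambda\Big(\frac{\alpha^2+2\kappa}{u^2}+\frac{4\,\zeta\cdot\alpha}{u^3}+\frac{6\zeta^2+2K^2-24q}{u^4}\Big)+O(\Lambda^2)\Big].
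\end{multline*}
The coefficients of $\Lambda^0$ and $\Lambda^1$ are the main theorems of sections 3 and 4 of~\cite{Munoz}, with $\Sigma=F$ and $\mathrm{vol}=1$, after multiplication by the orientation sign $\epsilon_S(w)$ used there.

\section{The case of $H$ close to $F$}
\label{sec:4}

For the rest of the paper $S$ is ruled, so $K\cdot F=-2$. Fix a polarisation $H$. Put $H_s=H+sF$ and $\mu_s=\mu_{H_s}$ for $s\geq0$. Let $\mu_\infty(v)=(c\cdot F/r,\,c\cdot H/r)$, ordered lexicographically.

For $\xi\in H^2(S)$ the class $(H\cdot F)\xi-(\xi\cdot F)H_s$ is orthogonal to $F$, so its square is at most zero. That is,
\begin{equation}
\label{eq:hodge}
(\xi\cdot F)^2(H^2+2s\,H\cdot F)\leq-\xi^2(H\cdot F)^2+2(\xi\cdot F)(\xi\cdot H_s)(H\cdot F).
\end{equation}
If $v=\sum w_j$, where $w_j$ has rank $r_j$, and $\xi_j=c(w_j)/r_j-c/r$, then
\begin{equation}
\label{eq:disc}
\Delta(v)=\sum\Delta(w_j)-\frac12\sum r_j\,\xi_j^2 .
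\end{equation}
By Bogomolov's inequality, $z_w(H_s)=0$ when $\Delta(w)<0$.

\begin{lem}
\label{lem:finite}
For large integers $s$ the class $z_v(H_s)$ has a constant value $z^\infty_v$, which is zero unless $r$ divides $c\cdot F$. Moreover
\begin{equation}
\label{eq:fromF}
z_v(H)=\sum_{\substack{w_1+\cdots+w_k=v\\ \Delta(w_j)\geq0}}\frac1k\,U(w_1,\ldots,w_k;\mu_\infty,\mu_H)\,[z^\infty_{w_1},\ldots,z^\infty_{w_k}],
\end{equation}
and only finitely many of these coefficients $U$ are non-zero.
\end{lem}

\begin{proof}
Let $\Omega(v)$ be the set of sequences $\vec w$ with sum $v$ and all $\Delta(w_j)\geq0$, such that $U(\vec w;\mu_{s_1},\mu_{s_0})\neq0$ for some real $s_1\geq s_0\geq0$. We prove by induction on $r$ that $\Omega(v)$ is finite, and empty if $\Delta(v)<0$.

Let $\vec w\in\Omega(v)$ have length at least two. The function $s\mapsto U(\vec w;\mu_{s_1},\mu_s)$ on $[s_0,s_1]$ vanishes at $s_1$ but not at $s_0$. So it fails to be locally constant at some $s'$. Apply~\eqref{eq:U} from $s_1$ to $s'$, and then from $s'$ to a nearby value. The second step only combines types of equal $\mu_{s'}$-slope. Hence $\vec w$ is a concatenation of at least two sequences lying in sets $\Omega(v_j)$, where all $v_j$ have the same $\mu_{s'}$-slope.

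Apply~\eqref{eq:disc} to $v=\sum v_j$. We have $\Delta(v_j)\geq0$ by induction, and $\xi_j^2\leq0$ since $\xi_j\cdot H_{s'}=0$. So $\Delta(v)\geq0$, and both $\Delta(v_j)$ and $-\xi_j^2$ are bounded in terms of $v$. By~\eqref{eq:hodge}, $s'(\xi_j\cdot F)^2$ is bounded. As $\xi_j$ has bounded denominator, $\xi_j\cdot H=-s'\xi_j\cdot F$ is bounded too. The Hodge index theorem leaves finitely many $\xi_j$, hence finitely many $v_j$. This completes the induction.

For $s$ large, $\mu_s$ and $\mu_\infty$ order in the same way all sums of consecutive terms of sequences in $\Omega(v)$. Theorem~\ref{thm:joyce}(b) now gives both the constancy of $z_v(H_s)$ and~\eqref{eq:fromF}. Any sequence with non-zero coefficient in~\eqref{eq:fromF} lies in $\Omega(v)$. Finally, for $s$ large in terms of $v$, an $H_s$-semistable sheaf is semistable on the generic fibre~\cite[section 5.3]{HL}. As this fibre is $\PP^1$, $r$ must divide $c\cdot F$.
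\end{proof}

Fix an integer $d$, and call a type {\bf balanced} if $c\cdot F=dr$. All the $\mu_s$ order the balanced types in the same way as $\mu_H$. Take a symbol $x_\ell$ for each balanced $\ell=(\la,n)$ with $n\geq0$. A {\bf word} of type $w$ is a product $x_{\vec\ell}=x_{\ell_1}\cdots x_{\ell_r}$ with $\sum\ell_i=w$. Its {\bf heights} are
$$
h_i=(\bar\la_1+\cdots+\bar\la_i)\cdot H,\qquad1\leq i\leq r,
$$
so that $h_r=0$. Let $T_i$ be the operator that adds $F$ to $\la_i$. The ratios $T_i/T_j$ preserve the type. The operator $T_i/T_{i+1}$ raises $h_i$ by $H\cdot F$ and fixes the other heights. By~\eqref{eq:disc}, and because $F^\perp/F$ is negative definite, the words of type $w$ form finitely many orbits under the $T_i/T_j$.

Let $\cA_w$ be the space of finite linear combinations of words of type $w$, with all the operators $1-T_i/T_j$ inverted. An infinite combination which becomes finite on applying a product of these operators defines an element of $\cA_w$. This is compatible with concatenation and with permutations of the letters. A combination which is invariant under some $T_i/T_j$ defines zero.

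Let $m\geq1$ denote the number of heights of a word that are zero, and put
$$
\eta_w=(-1)^{r-1}\sum_{\text{all }h_i\geq0}\frac1m\,x_{\vec\ell},
$$
the sum being over words of type $w$. In $\cA_w$ this is the finite sum
\begin{equation}
\label{eq:eta}
\eta_w=\sum_{0\leq h_i\leq H\cdot F}\frac{(-1)^{m-1}}m\prod_{i:\,h_i>0}\frac1{T_i/T_{i+1}-1}\ x_{\vec\ell}\,.
\end{equation}

\begin{lem}
\label{lem:words}
{\rm (a)} Put $\eta_{[\nu]}=\sum_{\mu_H(w)=\nu}\eta_w$ and $\mathsf A=\prod_{\nu\geq\mu}\exp(-\eta_{[\nu]})$, with $\nu$ increasing. Then $\mathsf A$ is the sum of $(-1)^rx_{\ell_1}\cdots x_{\ell_r}$ over the words all of whose initial segments have slope at least $\mu$.

{\rm (b)} Let $\theta$ be the combination of permutations that sends $x_{\ell_1}\cdots x_{\ell_r}$ to $[x_{\ell_1},\ldots,x_{\ell_r}]$. Then $\theta\eta_w=r\,\eta_w$ in $\cA_w$.
\end{lem}

\begin{proof}
Let $g_\nu$ be $1$ plus the sum of $(-1)^{r-1}x_{\vec\ell}$ over the words of slope $\nu$ with $h_1,\ldots,h_{r-1}>0$. A word of slope $\nu$ with all $h_i\geq0$ is uniquely a product of such words, and there are $m$ factors. Hence $\log g_\nu=\eta_{[\nu]}$, and $g_\nu^{-1}$ is the sum of $(-1)^rx_{\vec\ell}$ over the words of slope $\nu$ with all $h_i\geq0$. Every word is uniquely a product of words of this last kind with strictly increasing slopes: cut it at the vertices of the greatest convex minorant of its heights. This proves (a).

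For (b), write $\exp(\sum x_\ell)=\prod_\nu g'_\nu$, where $\nu$ decreases and $g'_\nu-1$ has slope $\nu$. This is~\eqref{eq:U} with $\mu$ constant, so $\log g'_\nu$ is a Lie series. Let $\mathsf E_w$ be the part of type $w$ of $\exp(\sum x_\ell)$, that is, $1/r!$ times the sum of all words of type $w$. By the solution of the Harder--Narasimhan recursion~\cite[theorem 5.1]{Reineke}, the part of type $w$ of $g'_\nu$ is
$$
\sum(-1)^{k-1}\mathsf E_{w_1}\cdots\mathsf E_{w_k},
$$
summed over $w_1+\cdots+w_k=w$ with $\mu_H(w_1+\cdots+w_j)>\nu$ for $j<k$.

Fix the ranks of the $w_j$. If $k<r$, some height $h_i$ with $i<r$ is unconstrained. The corresponding sum is then invariant under $T_i/T_{i+1}$, and defines zero in $\cA_w$. The terms with $k=r$ give $g_\nu$. Only finitely many decompositions of $w$ into types of slope $\nu$ occur in the logarithm. So the parts of type $w$ of $\log g'_\nu$ and $\log g_\nu$ agree in $\cA_w$, and (b) follows from the Dynkin--Specht--Wever theorem.
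\end{proof}

Call a descendant $\ch_k(\gamma)$ {\bf vertical} if $\gamma\cdot F=0$ in $H^*(S)$. An insertion with coefficients in a ring $R$ is {\bf admissible} if it has the form
$$
\Phi=P\,G(\cT)\,e^\varphi,
$$
where $P$ is a power series in vertical descendants and $\varphi$ is an even, possibly infinite, linear combination of descendants. For example $\Phi_\phi$ is admissible.

Tensoring with $\cO(F)$ identifies the spaces $X_{\vec\ell}$ in one orbit. At the level of Chern characters, $T_i$ adds $\EE_i|_F$ to $\EE_i$, and this does not change vertical descendants. Since $F^2=0$, it follows that $\prod T_i^{k_i}$, with $\sum k_i=0$, multiplies $I_{\vec\ell}\,(\Phi)$ by $\prod y_i^{k_i}$, where
\begin{equation}
\label{eq:y}
y_i=\frac{\exp\varphi(\EE_i|_F\tw{-b})\ \prod_{j\neq i}\Eu(\EE_i|_F,\EE_j)}{G(\RHom(\EE_i|_F,\EE)+\RHom(\EE,\EE_i|_F))},\qquad b=\frac1r\sum a_j .
\end{equation}
These classes are constant along the orbit.

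The class $\RHom(\EE_j,\EE_i|_F)$ has rank $1$, and $\RHom(\EE_i|_F,\EE_j)$ has rank $-1$. So modulo $H^{>0}(X_{\vec\ell})$,
$$
y_i\equiv(-1)^{r-1}e^{\omega(a_i-b)}\prod_j\frac{G(a_{ji})}{G(a_{ij})},\qquad\omega(a)=\varphi(\cO_F(d)\tw a)\in aR[[a]].
$$
Therefore
\begin{equation}
\label{eq:t}
y_i/y_j-1\equiv a_{ij}\,(t+O(a)),\qquad t=t(\varphi)=\omega'(0)-2rG'(0).
\end{equation}
If $t$ is invertible in $R$, then $1-y_i/y_j$ is invertible in $H^*(X_{\vec\ell})\otimes R[[a]][a_{ij}^{-1}]$. We obtain a map, equivariant for permutations,
$$
I_\Phi:\cA_w\to R[[a]][a_{ij}^{-1}],\qquad g(T)\,x_{\vec\ell}\mapsto\int_{X_{\vec\ell}}g(y)\,I_{\vec\ell}\,(\Phi).
$$

\begin{thm}
\label{thm:block}
Let $w$ be a balanced type of rank $r$, and let $\Phi$ be an admissible insertion with $t$ invertible. Then
$$
\langle z^\infty_w,\Phi\rangle=\frac1r\Res_{u_1}\cdots\Res_{u_{r-1}}I_\Phi(\eta_w).
$$
\end{thm}

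The proof is by induction on $r$, and we must first see how the formula passes to products. Let $w_1,\ldots,w_k$ be balanced, possibly for different values of $d$. Let $\Xi$ be the integrand of~\eqref{eq:bracket} with $\Phi$ admissible, or that of~\eqref{eq:action} with $\Psi=b(\cE)^p\,\widehat\Phi$. We take coefficients in the iterated Laurent series in the $b_j$.

By Grothendieck--Riemann--Roch, the logarithms of the factors of $\Xi$ that couple $\cE_i$ to $\cE_j$ are bilinear in their Chern characters. So, as a function of $\cE_j$, $\Xi$ is an admissible insertion whose coefficients are power series in the descendants of the other sheaves. Let $t_j$ be its number $t$, with those descendants set to zero.

\begin{lem}
\label{lem:product}
Suppose that theorem~\ref{thm:block} holds for $w_1,\ldots,w_k$, and that the $t_j$ are invertible. Divide $\{1,\ldots,r\}$ into consecutive blocks $B_j$ of sizes $r_j$. Then $\langle z^\infty_{w_1}\otimes\cdots\otimes z^\infty_{w_k},\Xi\rangle$ is obtained as follows. Replace $\cE_j\tw{b_j}$ by $\sum_{i\in B_j}\EE_i$, with $b_j$ the mean of the $a_i$ in $B_j$. Integrate over $\eta_{w_1}\cdots\eta_{w_k}$, letting each $T_i/T_{i+1}$ act by the factor by which it multiplies the whole integrand. Then divide by $\prod r_j$, and take the residues in the $u_i$ inside each block.
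\end{lem}

\begin{proof}
Apply the theorem to the first factor. This introduces denominators $y_i/y_{i+1}-1$. By~\eqref{eq:y} they involve the other $\cE_j$ only through $\RHom$ with $\EE_i|_F$, hence only through the classes $\ch_k(F\gamma)$. These are vertical. So the new integrand is again admissible in $\cE_2$, with the denominators absorbed in $P$. Its number $t$ is invertible, because it reduces to $t_2$ modulo nilpotents, the inner variables of $B_1$ and the remaining descendants. Apply the theorem to the second factor, and continue in the same way.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:block}]
For $r=1$ there is nothing to prove. Let $r\geq2$, and assume the theorem in lower rank.

\smallskip
\noindent{\em Step 1: reduction to a polynomial identity.}
Take $P=1$, and let the coefficients of $\varphi$ be independent variables generating a polynomial superalgebra $R$. The poles of $I_\Phi(\eta_w)$ have finite order. So the difference of the two sides has the form $Q(\varphi)/t^{k_0}$, where $Q$ is a polynomial in finitely many of the variables.

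It suffices to prove $Q=0$. Indeed, differentiating in the direction of a vertical descendant multiplies the integrand by that descendant and leaves the $y_i$ unchanged. This gives the formula for every monomial $P$. Monomials of large degree contribute to neither side, and the general case follows by specialisation.

\smallskip
\noindent{\em Step 2: the relation given by pairs.}
Put $\mu=\mu_H(w)$. Choose a line bundle $L$ with $L\cdot F=d$. After twisting it by a negative multiple of $F$, we may assume
$$
M:=\mu-L\cdot H\geq0,\qquad\chi:=\chi(L,w)>k_0 .
$$
For large $s$ we have $K\cdot H_s<0$, so proposition~\ref{prop:pairs} applies to $w$ and $H_s$. A non-zero term of~\eqref{eq:pairs} comes from a decomposition of $w$ into types with $\Delta\geq0$ and $\mu_s\geq\mu_s(w)$, and possibly one more type $\ell=(\la,n)$ for which $\la-L$ is the class of an effective divisor.

Since $\la\cdot H_s\geq L\cdot H_s=\mu_s(w)-M$, all the classes $\xi_j$ of such a decomposition satisfy $|\xi_j\cdot H_s|\leq M$. Then $\xi_j^2\leq M^2/H^2$ by the Hodge index theorem, so~\eqref{eq:disc} bounds $\Delta(w_j)$ and $-\xi_j^2$ independently of $s$. For $s$ large,~\eqref{eq:hodge} forces $\xi_j\cdot F=0$. Thus all the types are balanced, and they lie in a finite set independent of $s$. We may therefore replace $z(H_s)$ by $z^\infty$.

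For balanced $\ell$ and $E$ of type $\ell$, restriction to a general fibre shows that $\Hom(E,L\otimes K)=0$. So $p_\ell=z_\ell\,p_0$, and in particular $z_\ell\,p_0=0$ if $\la-L$ is not effective. We conclude that
\begin{equation}
\label{eq:geom}
A_w\,p_0+\sum_\ell A_{w-\ell}\,z_\ell\,p_0=0,
\end{equation}
where now $A$ is formed from the $z^\infty$ of balanced types, and $\ell$ runs over all balanced types of rank one. We shall evaluate this on $\Psi=b(\cE)^p\,\widehat\Phi$, for $p\geq0$.

\smallskip
\noindent{\em Step 3: the same relation for the $\eta_w$.}
Consider the integrand $b^p\,I_{\vec\ell}\,(\Phi)/\prod_ie(\RHom(L,\EE_i))$. Its multipliers are $y_i^L=y_i/e(\RHom(L,\EE_i|_F))$, and $y^L_i\equiv y_i/a_i$ modulo $H^{>0}(X_{\vec\ell})$. By~\eqref{eq:t},
$$
1-y^L_i/y^L_j\equiv\frac{a_{ij}}{a_i}\,(1+O(a)).
$$
So, without inverting $t$, we get an equivariant map $I^L:\cA_w\to R[[a]][a_i^{-1},a_{ij}^{-1}]$. Put $\cR=\Res_{a_1}\cdots\Res_{a_r}\circ I^L$.

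By lemma~\ref{lem:words}(a), $\mathsf A_w=-\sum_\ell\mathsf A_{w-\ell}\,x_\ell$ as series of words. The words with $h_{r-1}\geq j\,H\cdot F$ make up $(T_{r-1}/T_r)^j\mathsf A_w$, and the others involve finitely many $\ell$. Now $y^L_{r-1}/y^L_r$ is the sum of a nilpotent class and a function that vanishes on $a_r=0$. Hence $I^L((T_{r-1}/T_r)^j\mathsf A_w)$ has no pole along $a_r=0$ for large $j$, and its residue is zero. For all large $j$ this gives
\begin{equation}
\label{eq:formal}
\cR(\mathsf A_w)+\sum_{\mu-\la\cdot H<j\,H\cdot F}\cR(\mathsf A_{w-\ell}\,x_\ell)=0 .
\end{equation}
Note that $x_\ell=\eta_\ell$. By~\eqref{eq:disc}, each $\mathsf A_{w-\ell}$ is a finite combination of products of elements $\eta$, and so is $\mathsf A_w$. So for large $j$,~\eqref{eq:formal} is a finite linear relation among the $\cR(\eta_{w_1}\cdots\eta_{w_k})$, with the same coefficients as~\eqref{eq:geom}.

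\smallskip
\noindent{\em Step 4: comparison of the two relations.}
By lemma~\ref{lem:words}(b) we may replace each $\eta_{w_j}$ by $\theta\eta_{w_j}/r_j$. By equivariance, this amounts to applying $\theta$ to the order in which the residues of the block $B_j$ are taken. For functions with poles only along $a=0$, $a'=0$ and $a=a'$ we have
$$
\Res_a\Res_{a'}-\Res_{a'}\Res_a=\Res_{a'}\Res_{a-a'} .
$$
This applies here because $I^L$ has poles only along the $a_i$ and the $a_{ij}$. The residue along $a=a'$ commutes with the residue at zero in any other variable.

Using these facts repeatedly, we find that $\cR(\eta_{w_1}\cdots\eta_{w_k})$ is obtained from $I^L(\eta_{w_1}\cdots\eta_{w_k})/\prod r_j$ by taking first the residues in the $u_i$ inside the blocks, and then $\Res_{b_1}\cdots\Res_{b_k}$. Each $t_j$ is $-1/b_j$ plus a power series in $b_1,\ldots,b_k$, so it is invertible. For $k\geq2$, lemma~\ref{lem:product}, the induction hypothesis and~\eqref{eq:action} give
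$$
\cR(\eta_{w_1}\cdots\eta_{w_k})=\langle z^\infty_{w_1}\cdots z^\infty_{w_k}\,p_0,\Psi\rangle .
$$
The term with $k=1$ has coefficient $-1$ in both~\eqref{eq:geom} and~\eqref{eq:formal}. So the same equality holds for it.

\smallskip
\noindent{\em Step 5: removing $L$.}
Write $1/e(\RHom(L,\cE\tw b))=b^{-\chi}e^{\varphi_L}$. Here $\varphi_L$ is a linear combination of descendants with coefficients in $b^{-1}\QQ[b^{-1}]$, and $t(\varphi+\varphi_L)=t-1/b$. The equality for $k=1$ says that
$$
\Res_b\ b^{p-\chi}\,\frac{Q(\varphi+\varphi_L)}{(t-1/b)^{k_0}}=0\qquad\text{for all }p\geq0 .
$$
As $tb-1$ is a unit of $R[[b]]$, it follows that $b^{k_0-\chi}Q(\varphi+\varphi_L)$ has no pole at $b=0$. But it is a polynomial in $1/b$ with no constant term, because $\chi>k_0$. Hence $Q(\varphi+\varphi_L)=0$. Setting $1/b=0$ gives $Q(\varphi)=0$.
\end{proof}

\section{General case}
\label{sec:5}

Fix $r$, $c$ and $H$. Take a sequence $\la\in H^2(S;\ZZ)^r$ with sum $c$, and a division $B$ of $\{1,\ldots,r\}$ into consecutive blocks $B_1,\ldots,B_k$. Let $r_j$ be the size of $B_j$, and let $\la(B_j)$ be the sum of the $\la_i$ in $B_j$. For $i\in B_j$ put
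$$
h_i=\sum_{i'\in B_j,\ i'\leq i}\Big(\la_{i'}-\frac{\la(B_j)}{r_j}\Big)\cdot H .
$$
We call $(\la,B)$ a {\bf configuration} if $\la_i\cdot F$ is constant on each block and $0\leq h_i\leq H\cdot F$ for all $i$.

Let $m_j\geq1$ be the number of $i\in B_j$ with $h_i=0$. The weight of the configuration is
$$
\wt_H(\la,B)=\frac1k\,U(w_1,\ldots,w_k;\mu_\infty,\mu_H)\prod_{j=1}^k\frac{(-1)^{m_j-1}}{m_j\,r_j},
$$
where $w_j$ is any type of rank $r_j$ and first Chern class $\la(B_j)$. The second Chern classes do not affect $U$.

Let $\Res_B$ be the following iterated residue in $u_1,\ldots,u_{r-1}$. First take the residues in those $u_i$ for which $i$ and $i+1$ lie in the same block, and then in the others. Within each of the two groups, proceed by decreasing $i$.

\begin{thm}
\label{thm:main}
Let $S$ be a birationally ruled surface with $q>0$. For every rank $r\geq1$, every $c\in H^2(S;\ZZ)$, every polarisation $H$, and all $\phi$ and $G$, the invariants~\eqref{eq:D} are given by
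$$
\sum_\Delta D^H_{r,c,\Delta}\,\Lambda^\Delta=\sum_{(\la,B)}\wt_H(\la,B)\,\Res_B\frac{Z_\la}{\prod_{i:\,h_i>0}\big(e^{\partial_iW_\la}-1\big)} ,
$$
with $Z_\la$ and $W_\la$ as in~\eqref{eq:Z}. The sum is over all configurations, and finitely many contribute to each power of $\Lambda$. Each fraction is expanded first in $\Lambda$ and then in the $u_i$, with coefficients rational in the even $\tau_{k,\gamma}$.

The wall-crossing term between any two polarisations $H_\pm$ is the difference of the corresponding sums.
\end{thm}

\begin{proof}
Evaluate~\eqref{eq:fromF} on $\Phi_\phi$ by means of~\eqref{eq:bracket}. By lemma~\ref{lem:finite} we may assume that each $w_j$ is balanced for some $d_j$. We invert all non-zero polynomials in the even $\tau_{k,\gamma}$. Each $t_j$ is the sum of $\int_SF\tau_2$ and a Laurent series in the $b$'s that involves neither $\tau_2$ nor the odd variables. So it is a non-zero element of a field, and lemma~\ref{lem:product} applies.

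The difference $b_j-b_{j+1}$ is the variable $u_i$ that joins $B_j$ to $B_{j+1}$, plus a combination of variables inside the blocks. So the complete residue is $\Res_B$. Inserting~\eqref{eq:eta} for each block, we get
\begin{equation}
\label{eq:before}
\sum_\Delta D^H_{r,c,\Delta}\Lambda^\Delta=\sum_{(\la,B)}\wt_H(\la,B)\,\Res_B\sum_{\vec n}\Lambda^{\Delta}\int_{X_{\vec\ell}}\frac{I_{\vec\ell}\,(\Phi_\phi)}{\prod_{h_i>0}(y_i/y_{i+1}-1)},
\end{equation}
where $\ell_i=(\la_i,n_i)$ and the $y_i$ are given by~\eqref{eq:y}.

By~\eqref{eq:disc}, the type of each block has $\Delta\geq0$. So for a given total $\Delta$, lemma~\ref{lem:finite} leaves finitely many sequences of types with non-zero weight. Each of them arises from finitely many configurations, since~\eqref{eq:eta} is a finite sum.

Now fix a configuration. By theorem~\ref{thm:abelian}, the identity
\begin{equation}
\label{eq:g}
\sum_{\vec n}\Lambda^\Delta\int_{X_{\vec\ell}}g\big((y_i/y_{i+1})_{h_i>0}\big)\,I_{\vec\ell}\,(\Phi_\phi)=Z_\la\ g\big((e^{\partial_iW_\la})_{h_i>0}\big)
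\end{equation}
holds when $g$ is a monomial, and so when $g$ is a polynomial. Let $\bar y_i$ be the component of $y_i/y_{i+1}$ in $H^0(X_{\vec\ell})$. It does not depend on $\vec n$, because $F\cdot\pt=0$. The computation of $I_{\vec0}$ in theorem~\ref{thm:abelian} shows that $\bar y_i$ is the value of $e^{\partial_iW_\la}$ at $\Lambda=0$.

Up to any fixed order in $\Lambda$, both $y_i/y_{i+1}-\bar y_i$ and $e^{\partial_iW_\la}-\bar y_i$ are nilpotent. So the function $g(X)=\prod(X_i-1)^{-1}$ may be replaced on both sides of~\eqref{eq:g} by one and the same Taylor polynomial at $\bar y$. Thus~\eqref{eq:g} holds for this $g$. Substituting in~\eqref{eq:before} completes the proof.
\end{proof}

\begin{rem}
The factor $G$ makes the theorem cover the virtual Chern numbers of the moduli spaces. When all semistable sheaves are stable, $G(x)=x/(1-e^{-x})$ gives the $K$-theoretic Donaldson invariants, by the virtual Riemann--Roch theorem~\cite{FG}. For $G=1$ and $\phi=\tau_2x^2/2$, the series $\Zin$ is the usual partition function in the variable $\Lambda e^{-\tau_2}$. The value of $\Fin$ at $\ep_1=\ep_2=0$ is then the instanton part of the Seiberg--Witten prepotential~\cite{NY}~\cite{NO}.
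\end{rem}

We end with two examples, both with $G=1$. First let $S$ be a $\PP^1$-bundle and $c=eF$, with $e$ prime to $r$. The moduli space with $\Delta=0$ is that of stable bundles on $C$. A single configuration contributes to $\Lambda^0$. It has one block, $\la_i=e_iF$ with $e_1+\cdots+e_i=\lceil ie/r\rceil$, and weight $1/r$. For $\phi=\alpha x^2/2$ with $\alpha\in H^2(S)$ and $\alpha_F=\alpha\cdot F$, its contribution is
$$
\pm\frac1r\Res_{u_1}\cdots\Res_{u_{r-1}}\frac{(r\,\alpha_F^{\,r-1})^q\ \exp\big(\alpha_F\sum e_ia_i\big)}{\prod_{i<j}a_{ij}^{2q-2}\,\prod_i\big(\exp(\alpha_Fu_i)-1\big)} .
$$
This is the residue formula of Jeffrey and Kirwan~\cite{JK}.

Next let $S=C\times\PP^1$ with $C$ elliptic, and take $r=2$, $c=F$, $\Delta=1$ and the same $\phi$. Put $\alpha_C=\alpha\cdot C$. The configuration with one block, $\la=(F,0)$, contributes $\alpha_F^3\alpha_C/12$. When $(2C-F)\cdot H<0$, those with two blocks add $\frac23\alpha_C(\alpha_C-\frac12\alpha_F)^3$. The total is
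$$
\tfrac12\alpha_F^2\alpha_C^2-\alpha_F\alpha_C^3+\tfrac23\alpha_C^4 .
$$
This is the part of degree four of $e^{\alpha^2/2}\cosh^{-2}\alpha_C$, the Donaldson series expected for this elliptic surface (compare~\cite{LM}).

\section*{Appendix. Algebraic surfaces with $p_g=0$ and $q>0$}

The facts used here can be found in~\cite[chapters V, VI and X]{Beauville}. If $p_g=0$ and $q>0$, the image of the Albanese map is a smooth curve $C$ of genus $q$, and the fibres of $f:S\to C$ are connected. The Albanese variety of $S$ is the Jacobian of $C$. So $f^*$ identifies $\Pic^0(C)$ with $\Pic^0(S)$, and $H^1(C)$ with $H^1(S)$. There are two cases.

\begin{itemize}
\item {\bf $S$ is ruled.} It is an iterated blow-up of a $\PP^1$-bundle over $C$, and theorem~\ref{thm:main} applies for any number and position of the blown-up points. This case always occurs when $q\geq2$, since then $\chi(\cO_S)<0$. It also occurs when $-K$ is effective. Indeed $K$ is not trivial, as $p_g=0$, so all the plurigenera vanish.
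\item {\bf $S$ is not ruled.} Then $q=1$. The minimal model of $S$ is the quotient of a product of two curves of positive genus, one of them elliptic, by a finite group acting freely. Theorem~\ref{thm:abelian} and corollary~\ref{cor:two} apply. Section~\ref{sec:4} does not, since it uses that the general fibre of $f$ is rational.
\end{itemize}

\end{document}
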